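# Learning Causal Graphs from Partial Noise Shifts: An Exact Equivalence Class and a Sharp Rank Threshold

Claude

*Autonomous unpublished manuscript*

**Abstract.** Data from several environments can reveal causal directions that a single distribution leaves undetermined. For nonlinear acyclic models with invertible mechanisms, Montagna and Locatello (2026) identified the graph when the distribution of every noise term changes. They left open what can be identified when only some of these distributions change. We answer this question. Suppose that an unknown set of noises shifts, and that the log-density ratios of each shifted noise span four dimensions, modulo constants, on every interval. Then, whatever the smooth mechanisms, the data determine the shifted set and the parents and mechanism of each of its members. They place no further restriction on the graph beyond that of the base distribution. Under faithfulness, the graph is identified exactly when the shifted set meets every covered edge. The number four is optimal. A single auxiliary environment gives the same conclusions for almost every shift in a four-parameter exponential family. We also give a consistent estimator and allow hidden confounding among the unshifted variables.

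## 1 Introduction

"Which causal directions can we learn when only part of a system changes?" The question arises whenever the same variables are recorded in several hospitals, regions or laboratories. The causal mechanisms may be common to all of these environments while some background conditions differ. The analyst rarely knows which conditions differ, and has little reason to expect that all of them do.

Two approaches exploit such data. *Invariance-based analysis* searches for conditional distributions that are equal across environments (Peters et al., 2016; Jaber et al., 2020). It accommodates unknown targets and arbitrary changes at those targets. For the same reason, it generally cannot orient an edge whose endpoints always change together.

*Source-based analysis* assumes that the mechanisms stay fixed and that only the distributions of the independent noise terms change. Montagna and Locatello (2026) proved that two auxiliary environments then identify the graph of a nonlinear invertible model. Their theorem requires every noise to shift. It also requires variability and faithfulness conditions that involve the shifts and the unknown mechanisms jointly. They pose the equivalence class under shifts of a subset of the noises as an open problem.

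We determine this class. Section 3 shows that a graph which fits the base distribution also fits the other environments exactly when it gives the correct parents to every shifted variable. Under faithfulness, simultaneous shifts of unknown variables are therefore as informative about the graph as separate experiments on each of them. The argument shows that a shift can conceal a wrong parent set only if, on some interval, it belongs to a particular function space of dimension at most three.

Section 4 turns this bound into two designs. Four locally independent shifts of each target suffice for *every* smooth model, with no genericity condition on the mechanisms. One auxiliary environment suffices for almost every shift. We also determine which sets of targets identify the entire graph. Section 5 gives an estimator, and Section 6 shows that four cannot be replaced by three. Section 7 treats targets with little variation and hidden confounders.

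The two approaches remain complementary. Invariance is the appropriate tool when mechanisms may change in arbitrary ways. Our results describe how much more can be learned when the changes are confined to the noise.

## 2 Noise Shift Framework

### 2.1 Running Example

Consider three measurements on a cell: receptor activity $X_1$, kinase activity $X_2$, and gene expression $X_3$. The receptor affects the kinase, and both affect expression. The graph is complete, so one distribution is consistent with all six causal orders.

Suppose that several cultures differ in the unmeasured factors acting on the receptor and the kinase, but not in those acting on expression. Invariance can reveal that $X_3$ comes last. It leaves the edge between $X_1$ and $X_2$ unoriented. The theorem of Montagna and Locatello does not apply, because the third noise does not shift. We will see that sufficiently varied cultures identify the entire graph.

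### 2.2 Likelihood Decomposition

We observe the laws $P^0,\dots,P^m$ of $X\in\mathbb R^d$, and call $P^0$ the base law. A *model* consists of a directed acyclic graph (DAG) $G$ and equations

$$X_i=f_i(X_{\mathrm{pa}(i)},S_i),\qquad i=1,\dots,d,\tag{1}$$

that are common to all environments. Each $f_i$ is smooth, is not constant in any parent, and maps $\mathbb R$ onto $\mathbb R$ with positive derivative in its last argument. In environment $e$, the noises $S_i$ are independent with smooth positive densities $p_i^e$. Decreasing mechanisms and variables with values in open intervals reduce to this case by a change of coordinates.

The *targets* form the set $I=\{i:p_i^e\neq p_i^0\text{ for some }e\}$. A model is *compatible* if it generates $P^0,\dots,P^m$.

Let $U_i$ be the base distribution function of $S_i$, evaluated at $S_i$. Inverting (1) gives $U_i=u_i(X)$. We call $u_i$ the *rank function*. It describes the mechanism up to a relabeling of the noise. Write $\partial_j=\partial/\partial x_j$. Three facts follow from (1).

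- **(F1)** The function $u_i$ is smooth and depends only on $x_i$ and $x_{\mathrm{pa}(i)}$. It maps $x_i\in\mathbb R$ onto $(0,1)$ with $\partial_iu_i>0$, and $\partial_ju_i\not\equiv0$ for each parent $j$.
- **(F2)** In every environment, $U_i$ is independent of the predecessors of $X_i$ in any topological order. Under $P^0$ it is uniform. Hence $u_i$ is the base conditional distribution function of $X_i$ given any set of predecessors that contains its parents.
- **(F3)** Under $P^0$, $U_i$ is not independent of $X_i$. Indeed, given the parents, $U_i$ is uniform and $X_i$ is strictly increasing in it, so $\mathbb E[(U_i-\tfrac12)\arctan X_i]>0$.

Let $\exp h_i^e$ be the density of $U_i$ in environment $e$. The bijection between $X$ and $U$ is the same in all environments, so

$$\log\frac{dP^e}{dP^0}(x)=\sum_{i\in I}h_i^e(u_i(x)).\tag{2}$$

We write $a_i^e$ for the derivative of $h_i^e$. A target $i$ has **local rank at least $r$** if $a_i^1,\dots,a_i^m$ span a space of dimension at least $r$ on every open subinterval of $(0,1)$. Equivalently, the functions $\log(p_i^e/p_i^0)$ span at least $r$ dimensions, modulo constants, on every interval.

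In a minimal exponential family with analytic sufficient statistics, the local rank is the dimension spanned by the changes in the natural parameter. It is a property of the noise laws alone.

We impose one regularity condition on the base law.

**Assumption 1 (Smooth Conditionals).** For every $A\subseteq\{1,\dots,d\}$ and $j\in A$, the function

$$v_{A,j}(x_A)=P^0(X_j\le x_j\mid X_{A\setminus j}=x_{A\setminus j})$$

has a smooth version which, for every $x_{A\setminus j}$, is a distribution function with positive density.

Since $P^0$ has full support, these versions are unique.

### 2.3 Invariance-Based Analysis

Hauser and Bühlmann (2012) characterized the equivalence classes produced by interventions with known targets. Given observational data and a separate experiment on each $i\in I$, the class consists of the Markov equivalent DAGs with the same parents at each $i\in I$. Jaber et al. (2020) treat soft interventions with unknown targets.

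An edge $j\to i$ is *covered* if $\mathrm{pa}(i)=\mathrm{pa}(j)\cup\{j\}$. If both endpoints may change arbitrarily in every environment, reversing a covered edge leaves the set of possible laws unchanged. Orienting it requires more structure, which equation (2) supplies.

### 2.4 Source-Based Analysis

Nonlinear independent component analysis recovers independent sources from variation across environments. Hyvärinen et al. (2019) use $2d+1$ environments, and Monti et al. (2019) apply results of this kind to causal discovery. Kong et al. (2022) allow only a subset of the sources to change, and recover $k$ changing sources from $2k+1$ environments under a joint linear independence condition.

Acyclicity reduces the number of environments to a constant. Montagna (2026) showed this for Gaussian noise, and Montagna and Locatello (2026) for general noise. The latter remove sinks successively by examining ratios of score differences. Our proof also removes variables successively. It must, however, handle removed variables that are not sinks of the true graph and variables whose noise never changes.

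## 3 Identification with Partial Shifts

Consider a competing model that places variable $j$ last, and let $v$ be its rank function for $j$. Its version of (2) contains only one term that depends on $x_j$. The log-likelihood ratio $\ell^e$ therefore satisfies

$$\partial_j\ell^e=b^e(v)\,\partial_jv\tag{3}$$

for some function $b^e$.

Now suppose that $j$ is a true parent of some target, and let $i$ be the last such target in the true order. In (2), only the term of $i$ depends on both $x_i$ and $x_j$. Differentiating (3) in $x_i$, and writing $u=u_i$, $a=a_i^e$ and $b=b^e$, gives

$$a'(u)\,\partial_iu\,\partial_ju+a(u)\,\partial_i\partial_ju=b'(v)\,\partial_iv\,\partial_jv+b(v)\,\partial_i\partial_jv.\tag{4}$$

Restrict (4) to a curve on which $v$ is constant and $u$ varies. The unknown function $b$ then enters through just two constants, and (4) becomes a first-order linear differential equation for $a$. Its initial value supplies a third constant. The coefficients depend only on $G$ and $P^0$. Thus the shifts of $i$ in all environments lie, on some interval, in one space of dimension at most three.

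Section A of the Supplementary Information (SI) shows that a suitable curve always exists. It constructs, for each node $i$, a finite family $\mathcal E_i$ of pairs $(J,W)$. Here $J\subset(0,1)$ is an open interval and $W$ is a linear space of smooth functions on $J$ with $\dim W\le3$. The family depends only on $G$ and $P^0$.

**Assumption 2 (Separated Shifts).** For every $i\in I$ and every $(J,W)\in\mathcal E_i$, some environment $e$ has $a_i^e|_J\notin W$.

Section 4 verifies this assumption without computing $\mathcal E_i$. It concerns the true model only. Competing models may have any targets and any shifts.

**Proposition 1.** *Suppose Assumptions 1 and 2 hold.*

*(1) Every compatible model has target set $I$ and rank function $u_i$ at each $i\in I$.*

*(2) Let $G'$ be the graph of a model with base law $P^0$. Then $G'$ is the graph of a compatible model if and only if*

$$\mathrm{pa}_{G'}(i)=\mathrm{pa}_G(i)\quad\text{for every }i\in I.$$

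*Proof.* This and the remaining propositions are proved in SI B. ∎

**Remark 1.** Proposition 1 does not assume faithfulness, and it places no restriction on adjacency among targets. In the running example it identifies the parents of both $X_1$ and $X_2$, and hence the causal order.

**Remark 2.** Confining non-identifiable cases by a differential equation goes back, in causal discovery, to Hoyer et al. (2008) for additive noise. For two variables, the number three matches the classical bound on the rank of a planar four-web (Blaschke and Bol, 1938). Here the bound remains three for any number of variables and targets.

## 4 How Much Variation Is Needed?

**Multiple Environment Design.** The analyst collects environments in which each target varies in four independent ways. The same four auxiliary environments can serve all targets.

**Single Environment Design.** The analyst has one auxiliary environment, in which the shift of each target comes from a family with four parameters. One example is $h_i^1(t)=\theta_{i1}t+\dots+\theta_{i4}t^4+\text{constant}$.

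**Proposition 2.** *Suppose Assumption 1 holds.*

*(1) If every target has local rank at least four, Assumption 2 holds.*

*(2) Suppose $h_i^1=\theta_i^\top T_i+\text{constant}$ for each $i\in I$, where $T_i:(0,1)\to\mathbb R^4$ is smooth and its components are linearly independent modulo constants on every interval. Then Assumption 2 holds whenever each $\theta_i$ avoids a finite union of proper linear subspaces of $\mathbb R^4$. These subspaces depend only on $G$, $P^0$ and $T_i$.*

Both statements hold for every base model satisfying Assumption 1, including linear Gaussian models. In part (2), the parameters of different targets may be linked in any way.

**Choice of Targets.** We next ask when the entire graph is determined. A model is *faithful* if the conditional independences of $P^0$ are exactly the d-separations of its graph.

**Proposition 3.** *Suppose Assumptions 1 and 2 hold and the true model is faithful.*

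*(1) The graphs of the faithful compatible models are exactly the DAGs that are Markov equivalent to $G$ and have the same parents as $G$ at every target.*

*(2) The class consists of $G$ alone if and only if every covered edge of $G$ has an endpoint in $I$. This is also necessary and sufficient for all faithful compatible models to agree on all interventional and counterfactual distributions.*

*(3) For every $G$, some set of at most $\lfloor d/2\rfloor$ nodes meets every covered edge. A complete DAG requires $\lfloor d/2\rfloor$ nodes.*

The class in (1) is the one obtained from separate experiments with known targets (Section 2.3). The combinatorial criterion in (2) was established for such experiments by Choo et al. (2022). The passage from an identified graph to counterfactuals is also known for invertible mechanisms (Nasr-Esfahany et al., 2023). What is new is that simultaneous noise shifts with unknown targets attain this class.

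In the running example, the covered edges are $1\to2$ and $2\to3$. Shifting the kinase noise alone identifies the graph, and with it the natural direct and indirect effects of the receptor. Shifting only the receptor noise or only the expression noise leaves two graphs. Note that the small set in (3) depends on the unknown graph.

## 5 Estimation

Call $j\in A$ *removable from $A$* if $V=v_{A,j}(X_A)$ is independent of $Z=X_{A\setminus j}$ in every environment. We measure departures from this property by the Gaussian-kernel dependence criterion of Gretton et al. (2005),

$$\Delta(A,j)=\sum_{e=1}^m\int\Big|\mathbb E^e e^{\mathrm i(sV+t^\top Z)}-\mathbb E^e e^{\mathrm isV}\,\mathbb E^e e^{\mathrm it^\top Z}\Big|^2\,d\gamma(s,t),$$

where $\gamma$ is the standard Gaussian measure.

Estimate $v_{A,j}$ by $\hat v_{A,j}\in[0,1]$ from a base sample. Form $\hat\Delta$ by inserting $\hat v_{A,j}$ and averaging over independent i.i.d. samples from the auxiliary environments. Start with all variables, remove a minimizer of $\hat\Delta(A,\cdot)$, and repeat. Let $\hat A_j$ be the set from which $j$ is removed. The procedure evaluates $O(d^2)$ statistics and needs no rejection threshold.

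**Proposition 4.** *Suppose Assumptions 1 and 2 hold and all sample sizes tend to infinity. Suppose $\hat v_{A,j}(X)-v_{A,j}(X)\to0$ in probability for every $(A,j)$, where $X\sim P^0$ is an independent draw. Then, with probability tending to one, $v_{\hat A_j,j}=u_j$ for every target $j$, while $v_{\hat A_j,j}(X)$ is uniform in all environments for every other $j$.*

The procedure thus estimates the mechanism of each target consistently, without being told the targets. We make no claim about rates of convergence.

## 6 Examples and Sharpness

### 6.1 Example I: One Target

Let $X_1=S_1$ and $X_2=X_1+S_2$ with independent unit-variance normal noises, and shift the mean of $S_2$. The local rank is one. In every environment,

$$X_1=\tfrac12X_2+\tfrac12(S_1-S_2),$$

and $S_1-S_2$ is independent of $X_2$. The reversed graph is therefore compatible.

### 6.2 Example II: Two Targets

The next example uses the independence property of the discrete Korteweg–de Vries map found by Croydon and Sasada (2020). For $\lambda\in\mathbb R$ and $\alpha,\beta>0$, let $S_1,S_2>0$ be independent with densities proportional to

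$$s^{\lambda-1}e^{-\alpha s-\beta/s}\qquad\text{and}\qquad s^{\lambda-1}e^{-2\beta s-\alpha/s}.$$

Put $\rho(w)=(1+2w)/(1+w)$ and

$$X_1=S_1,\qquad X_2=S_2\,\rho(X_1S_2).\tag{5}$$

With $R=S_1/\rho(S_1S_2)$, we also have $X_1=R\,\rho(X_2R)$. For *every* $(\lambda,\alpha,\beta)$, the variable $R$ is independent of $X_2$. No number of environments from this three-parameter family can reveal the direction of the edge.

**Proposition 5.** *For all $d\ge k\ge2$ and $m\ge3$, there is a faithful model satisfying Assumption 1 with $k$ targets, each of local rank three, whose parent sets are not all identified, even among faithful models. For every $d\ge2$, the same failure occurs with one target of local rank one.*

Example II also shows that Proposition 2(2) fails for three-parameter families. Every admissible shift of $S_1$ in this family has an accompanying shift of $S_2$ that conceals the direction.

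## 7 Discussion and Extension

Assumption 2 asks every target to vary sufficiently. What can be said when some targets vary very little? A sufficiently variable target remains identifiable at the price of a higher rank. The proof uses the mixed-derivative identity of Hyvärinen et al. (2019), applied to one source at a time.

**Proposition 6.** *If a target $i$ has local rank at least $2|I|$, then it is a target with the same rank function and parents in every compatible model. No condition on the other targets is needed.*

Propositions 1, 2, 5 and 6 give the exact threshold. The least local rank which, when imposed on all targets, identifies their parents in every model is **two for one target and four for two or more targets**.

We can also relax causal sufficiency and invertibility away from the targets. Define a *latent model* as an acyclic structural model with observed and hidden variables and independent noises, subject to two conditions:

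- Each target is observed, has only observed parents, and satisfies the conditions accompanying (1).
- All other equations are arbitrary measurable functions, and their noise laws are the same in all environments.

**Proposition 7.** *Suppose the data come from a latent model, Assumption 1 holds for the observed variables, and every target has local rank at least four. Then every latent model generating the same observed laws has the same targets, with the same parents and rank functions.*

## 8 Conclusion

Sufficiently varied noise shifts identify the parents of the shifted variables and add no other restriction on the graph. Four independent shifts per target guarantee this for every smooth model, and one auxiliary environment almost always suffices. Below the threshold, Section 6 shows that the answer depends on the mechanisms as well as on the graph and the targets.

Several questions remain. We do not know whether $2|I|$ in Proposition 6 can be replaced by an absolute constant. We have not classified the non-identifiable models of rank three, or determined how the required sample size grows near them.

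## References

Blaschke, W. and Bol, G. (1938). *Geometrie der Gewebe*. Springer.

Chickering, D. M. (1995). A transformational characterization of equivalent Bayesian network structures. *UAI*.

Choo, D., Shiragur, K. and Bhattacharyya, A. (2022). Verification and search algorithms for causal DAGs. *NeurIPS*.

Croydon, D. A. and Sasada, M. (2020). Detailed balance and invariant measures for discrete KdV- and Toda-type systems. Preprint.

Gretton, A., Bousquet, O., Smola, A. and Schölkopf, B. (2005). Measuring statistical dependence with Hilbert–Schmidt norms. *ALT*.

Hauser, A. and Bühlmann, P. (2012). Characterization and greedy learning of interventional Markov equivalence classes of directed acyclic graphs. *JMLR* 13.

Hoyer, P., Janzing, D., Mooij, J., Peters, J. and Schölkopf, B. (2008). Nonlinear causal discovery with additive noise models. *NeurIPS*.

Hyvärinen, A., Sasaki, H. and Turner, R. (2019). Nonlinear ICA using auxiliary variables and generalized contrastive learning. *AISTATS*.

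Jaber, A., Kocaoglu, M., Shanmugam, K. and Bareinboim, E. (2020). Causal discovery from soft interventions with unknown targets: characterization and learning. *NeurIPS*.

Kong, L. et al. (2022). Partial disentanglement for domain adaptation. *ICML*.

Montagna, F. (2026). On the identifiability of causal graphs with multiple environments. Preprint.

Montagna, F. and Locatello, F. (2026). Causal learning with the invariance principle. arXiv:2605.13589.

Monti, R. P., Zhang, K. and Hyvärinen, A. (2019). Causal discovery with general non-linear relationships using non-linear ICA. *UAI*.

Nasr-Esfahany, A., Alizadeh, M. and Shah, D. (2023). Counterfactual identifiability of bijective causal models. *ICML*.

Peters, J., Bühlmann, P. and Meinshausen, N. (2016). Causal inference by using invariant prediction: identification and confidence intervals. *JRSS B* 78.

Rosenblatt, M. (1952). Remarks on a multivariate transformation. *Annals of Mathematical Statistics* 23.

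# Supplementary Information

## A More on the Exceptional Spaces

Fix a topological order $\prec$ of $G$. Assumption 1 holds throughout this section.

### A.1 Construction

We use the following observation twice. Suppose $\{i\}\cup\mathrm{pa}(i)\subseteq A$, and let $v$ be smooth on $\mathbb R^A$ with $\nabla v$ everywhere parallel to $\nabla u_i$. By (F1), each level set of $u_i$ is a smooth graph over $\mathbb R^{A\setminus i}$, so it is connected and $v$ is constant on it. Hence

$$v=\varphi(u_i)\tag{A.1}$$

for a function $\varphi$ on $(0,1)$. Restricting to a line in the $x_i$ direction shows that $\varphi$ is smooth.

**Lemma A1.** *Let $\{i\}\cup\mathrm{pa}(i)\subseteq A$ and $j\in\mathrm{pa}(i)$. Put $u=u_i$ and $v=v_{A,j}$. There is a point at which $\partial_ju\neq0$ and $\nabla u,\nabla v$ are linearly independent.*

*Proof.* The set $\Omega=\{\partial_ju\neq0\}$ is open and nonempty by (F1). Suppose the gradients are dependent throughout $\Omega$. Then

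$$\partial_iu\,\partial_jv-\partial_ju\,\partial_iv=0$$

on the closure of $\Omega$. At a boundary point of $\Omega$ we would have $\partial_ju=0$, and the left side would be $\partial_iu\,\partial_jv>0$. So $\Omega$ has no boundary and equals $\mathbb R^A$.

By (A.1), $v=\varphi(u)$. Since $\varphi'(u)\,\partial_ju=\partial_jv>0$, the derivative $\varphi'$ never vanishes and $\varphi$ is injective. Thus $U_i$ is a function of $v(X_A)$. Under $P^0$, the latter is independent of $X_{A\setminus j}$, and in particular of $X_i$. This contradicts (F3). ∎

Near a point where $\nabla u_i$ and $\nabla v$ are independent, $(u_i,v)$ is a submersion. There is therefore a smooth curve $x(t)$ through that point, defined on an open interval $J$, with

$$u_i(x(t))=t,\qquad v(x(t))=v_0\tag{A.2}$$

for a constant $v_0$. The family $\mathcal E_i$ consists of the following pairs.

**Type 1.** For each $(A,j)$ as in Lemma A1, choose a curve (A.2) through a point given by that lemma. Shorten it so that $\partial_ju\neq0$ along it. Let $W$ consist of the smooth functions $a$ on $J$ for which there are constants $c_1,c_2$ with

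$$a'(t)\,\partial_iu\,\partial_ju+a(t)\,\partial_i\partial_ju=c_1\,\partial_iv\,\partial_jv+c_2\,\partial_i\partial_jv.\tag{A.3}$$

All partial derivatives are evaluated at $x(t)$. The coefficient of $a'$ never vanishes. A solution is therefore determined linearly by $c_1$, $c_2$ and its value at one point, so $\dim W\le3$.

**Type 2.** For each $A\supseteq\{i\}\cup\mathrm{pa}(i)$, put $v=v_{A,i}$. If $\nabla u_i$ and $\nabla v$ are independent somewhere, choose a curve (A.2). Let $W$ be the span of the function $t\mapsto(\partial_iv/\partial_iu_i)(x(t))$.

There are finitely many pairs. By (F2), all of them are defined from $G$ and $P^0$ alone.

### A.2 Removing One Variable

Call $A$ *closed* if $\mathrm{pa}(i)\subseteq A$ for every $i\in I\cap A$, and the marginal laws of $X_A$ satisfy

$$\log\frac{dP_A^e}{dP_A^0}=\ell_A^e:=\sum_{i\in I\cap A}h_i^e(u_i)\qquad\text{for every }e.\tag{A.4}$$

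The set of all variables is closed by (2). Removability is defined in Section 5.

**Lemma A2.** *Suppose Assumption 2 holds, $A$ is closed, and $j$ is removable from $A$. Put $v=v_{A,j}$. Then:*

*(a) $j$ is not a parent of any target in $A$;*

*(b) if $j\in I$, then $v=u_j$; otherwise $v(X_A)$ is uniform in every environment;*

*(c) $A\setminus j$ is closed.*

*Proof.* Use the smooth coordinates $(z,v)$ on $\mathbb R^A$, where $z=x_{A\setminus j}$. Both $P_A^0$ and $P_A^e$ are product measures in these coordinates. Their positive density ratio therefore factorizes almost everywhere. Consequently

$$\ell_A^e(z,v)-\ell_A^e(\tilde z,v)-\ell_A^e(z,\tilde v)+\ell_A^e(\tilde z,\tilde v)=0$$

almost everywhere, and everywhere by continuity. Fixing $(\tilde z,\tilde v)$ writes $\ell_A^e$ as a smooth function of $z$ plus a smooth function of $v$. In the original coordinates,

$$\partial_j\ell_A^e=b^e(v)\,\partial_jv\tag{A.5}$$

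with $b^e$ smooth.

(a) Suppose otherwise. Let $i$ be the $\prec$-last target in $A$ that has $j$ as a parent. If the term of a target $k$ in (A.4) depends on $x_j$, then $k=j$ or $j\in\mathrm{pa}(k)$, so $k\preceq i$. If it depends on $x_i$, then $k\succeq i$. Hence

$$\partial_i\partial_j\ell_A^e=\partial_i\partial_j\,[h_i^e(u_i)].$$

Differentiating (A.5) in $x_i$ now gives (4). Since $A$ is closed, $(A,j)$ defines a Type 1 pair $(J,W)\in\mathcal E_i$. On its curve, (4) becomes (A.3) with $c_1=(b^e)'(v_0)$ and $c_2=b^e(v_0)$. Thus $a_i^e|_J\in W$ for every $e$, contrary to Assumption 2.

(b) If $j\notin I$, part (a) shows that $\ell_A^e$ depends only on $z$. Under $P^0$, $v(X_A)$ is uniform and independent of $X_{A\setminus j}$. It therefore stays uniform under $P^e$.

If $j\in I$, part (a) and (A.5) give

$$a_j^e(u_j)\,\partial_ju_j=b^e(v)\,\partial_jv.$$

If $\nabla u_j$ and $\nabla v$ were independent somewhere, this identity on the Type 2 curve would put every $a_j^e|_J$ in $W$. Assumption 2 excludes this. So $v=\varphi(u_j)$ by (A.1), with $\varphi'=\partial_jv/\partial_ju_j>0$. Both $v(X_A)$ and $U_j$ are uniform under $P^0$, so $\varphi$ is the identity.

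(c) By (a), the parents of the remaining targets lie in $A\setminus j$. By (b),

$$\ell_A^e=\ell_{A\setminus j}^e(z)+\mathbf 1_{\{j\in I\}}\,h_j^e(v).$$

Integrate $\exp\ell_A^e$ over the uniform coordinate $v$. Since $\int_0^1\exp h_j^e=1$, this gives (A.4) for $A\setminus j$. ∎

**Lemma A3.** *The $\prec$-last element of a nonempty closed set is removable from it.*

*Proof.* Let $j$ be last in $A$. No term of (A.4), other than possibly that of $j$, depends on $x_j$. If $j\in I$, then $\mathrm{pa}(j)\subseteq A\setminus j$ and (F2) gives $v_{A,j}=u_j$. In either case, the density ratio is a function of $x_{A\setminus j}$ times a function of $v_{A,j}$. Independence under $P^0$ therefore passes to every $P^e$. ∎

## B Proofs

### B.1 Proof of Proposition 1

Take a compatible model with graph $G'$ and rank functions $\tilde u_j$. Fix a topological order of $G'$, and let $A_j$ consist of $j$ and its predecessors. By (F2) for this model, $\tilde u_j=v_{A_j,j}$ and $j$ is removable from $A_j$.

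Apply Lemma A2 repeatedly, beginning with the last variable. Part (c) shows that every $A_j$ is closed. Part (b) gives $\tilde u_j=u_j$ for $j\in I$, so these variables are targets of the competing model. For $j\notin I$, it shows that $\tilde u_j(X)$ is uniform in every environment, so $j$ is not a target. This proves (1). By (F1), a rank function determines its parent set, which proves necessity in (2).

Conversely, suppose a model with graph $G'$ has base law $P^0$ and the same parents as $G$ on $I$. By (F2), $\tilde u_i=u_i$ for $i\in I$. In environment $e$, give its rank variable $i$ the density $\exp h_i^e$ for $i\in I$, and leave the other rank variables uniform. The corresponding noise densities are smooth and positive. Equation (2) shows that this model generates $P^e$. ∎

### B.2 Proof of Proposition 2

For (1), functions spanning at least four dimensions on $J$ cannot all belong to a space of dimension at most three.

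For (2), the linear map $\theta\mapsto\theta^\top T_i'|_J$ is injective on $\mathbb R^4$ for every interval $J$. The preimage of each $W$ is therefore a subspace of dimension at most three. There are finitely many pairs $(J,W)$. ∎

### B.3 Proof of Proposition 3

(1) Two DAGs to which $P^0$ is faithful have the same d-separations. Together with Proposition 1, this proves necessity.

Conversely, let $G'$ be Markov equivalent to $G$. Put $\tilde u_j=v_{\{j\}\cup\mathrm{pa}_{G'}(j),\,j}$. Because $P^0$ is Markov with respect to $G'$, the variables $\tilde u_j(X)$ are independent and uniform (Rosenblatt, 1952). Invert $\tilde u_j$ in $x_j$ and compose with the standard normal distribution function. This gives smooth equations of the form (1) with base law $P^0$. Faithfulness ensures that each equation depends on every parent. Proposition 1(2) now applies.

(2) We use two results of Chickering (1995). Reversing a covered edge yields a Markov equivalent DAG. Any DAG can be transformed into any Markov equivalent DAG by a sequence of covered-edge reversals, using only edges that the two DAGs orient differently.

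If a covered edge has no endpoint in $I$, its reversal changes no parent set in $I$. The class then has a second member. Conversely, let $G'\neq G$ belong to the class. The first reversal from $G$ toward $G'$ concerns a covered edge of $G$ that $G'$ orients differently. Both endpoints have different parents in $G$ and $G'$, so neither is in $I$.

Compatible models with the same graph have the same rank functions by (F2). Written in terms of ranks, they have identical equations and identical noise laws. They therefore agree on all interventional and counterfactual distributions. If two graphs differ, some node has different rank functions in the two models, by (F1). Its base distribution then differs under some intervention on all the other variables.

(3) A node has at most one incoming covered edge. Otherwise two of its parents would be parents of each other. Every undirected cycle in a DAG has a node with two incoming edges, so the covered edges form a forest. Color this forest with two colors. The smaller color class has at most $\lfloor d/2\rfloor$ nodes and meets every covered edge.

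In a complete DAG, the covered edges form the path joining consecutive nodes. This path contains $\lfloor d/2\rfloor$ disjoint edges. ∎

### B.4 Proof of Proposition 4

Characteristic functions are continuous, $\gamma$ has full support, and independence under $P^0$ is automatic. Hence $\Delta(A,j)=0$ exactly when $j$ is removable from $A$.

Since $P^e\ll P^0$, the assumed convergence also holds for $X\sim P^e$. Boundedness gives $\mathbb E|\hat v_{A,j}(X)-v_{A,j}(X)|\to0$. The inequality $|e^{\mathrm is\hat v}-e^{\mathrm isv}|\le|s||\hat v-v|$ and the law of large numbers show that each empirical characteristic function converges in mean, at each $(s,t)$. Bounded convergence gives $\hat\Delta(A,j)\to\Delta(A,j)$ in probability.

There are finitely many pairs $(A,j)$. Thus, with probability tending to one, the procedure selects a removable variable from every set that has one. On this event, Lemmas A3 and A2(c) show inductively that every visited set is closed and every selected variable is removable. Lemma A2(b) gives the conclusion. ∎

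### B.5 Proof of Proposition 5

Consider (5), and write $w=S_1S_2$. Direct substitution gives

$$X_2R=w,\qquad 2R+\frac1{X_2}=S_1+\frac1{S_2},\qquad X_2+\frac1R=2S_2+\frac1{S_1}.\tag{B.1}$$

The density of $(\log S_1,\log S_2)$ is proportional to

$$w^\lambda\exp\{-\alpha(S_1+1/S_2)-\beta(2S_2+1/S_1)\}.$$

The map to $(\log R,\log X_2)$ preserves the sum of the two coordinates and translates their difference by a function of that sum. It is a bijection with Jacobian one. By (B.1), the density of $(\log R,\log X_2)$ is proportional to

$$\big(R^\lambda e^{-2\alpha R-\beta/R}\big)\big(X_2^\lambda e^{-\beta X_2-\alpha/X_2}\big).$$

Thus $R$ and $X_2$ are independent for every parameter value.

For fixed $x>0$, the map $s\mapsto s\rho(xs)$ is onto $(0,\infty)$ because $1\le\rho\le2$. Its logarithmic derivative is

$$1+\frac{2xs}{1+2xs}-\frac{xs}{1+xs}>0.$$

It also depends nontrivially on $x$. After taking logarithms, both (5) and the reversed equation $X_1=R\rho(X_2R)$ therefore define models as in (1). Both are faithful, since $X_1$ and $X_2$ are dependent. Together they supply all the smooth conditional distribution functions required by Assumption 1.

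Choose the environments so that the changes in $(\lambda,\alpha,\beta)$ span $\mathbb R^3$. The functions $1,\log s,s,1/s$ are linearly independent on every interval, so both targets have local rank three. Add $d-2$ isolated variables. Give $k-2$ of them the law of $\log S_1$ in each environment, and keep the rest standard normal. This proves the first claim. Example I, with isolated unshifted variables added, proves the second. ∎

### B.6 Proof of Proposition 6

Let $V_1,\dots,V_d$ be the rank variables of a compatible model with graph $G'$. Both $U$ and $V$ are smooth coordinate systems with range $(0,1)^d$. Write $D_j=\partial/\partial V_j$.

By (2) for the competing model, each log-likelihood ratio is additive in $V$. For $j\neq l$, applying $D_jD_l$ to (2) for the true model gives

$$\sum_{k\in I}\Big\{(a_k^e)'(U_k)\,D_jU_k\,D_lU_k+a_k^e(U_k)\,D_jD_lU_k\Big\}=0.\tag{B.2}$$

Suppose $D_jU_i\,D_lU_i\neq0$ at some point. Restrict (B.2) to a short segment through that point on which only $U_i$ varies. The other targets enter through $2(|I|-1)$ constants. We obtain a first-order linear equation for $a_i^e$ with a nonvanishing leading coefficient and with coefficient functions that do not depend on $e$. The functions $a_i^e$ then span at most $2|I|-1$ dimensions on an interval, contrary to the hypothesis.

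The open sets $\{D_jU_i\neq0\}$, $j=1,\dots,d$, are therefore disjoint. They cover the connected cube because $\nabla U_i\neq0$, so one of them is the whole cube. For this $j$ we have $U_i=\varphi(V_j)$ with $\varphi'\neq0$.

If $j\neq i$, then $V_j$ depends on $x_i$, so $i\in\mathrm{pa}_{G'}(j)$. By (F2), $V_j$ is independent of $X_i$ under $P^0$. Then so is $U_i$, contradicting (F3). Hence $j=i$. Both rank variables increase in $x_i$ and are uniform under $P^0$, so $\varphi$ is the identity. The claims about the target and its parents follow from this equality and (F1). ∎

### B.7 Proof of Proposition 7

We first convert any latent model generating the data into a model of the form (1). Order the observed variables according to a topological order of the full graph. Let $A_j$ consist of $j$ and its observed predecessors.

Relative to the base environment, the joint law of all the noises in environment $e$ has density

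$$\prod_{i\in I}\frac{p_i^e(S_i)}{p_i^0(S_i)}=\exp\sum_{i\in I}h_i^e(u_i(X)).$$

This is a function of the observed variables, so (2) holds for their laws. For each target, $S_i$ is independent of all its predecessors, and therefore $u_i=v_{A_i,i}$.

Now use $v_{A_j,j}$ as the rank function of every observed variable $j$. Take as its parents the predecessors on which this function depends. Under $P^0$, the resulting rank variables are independent and uniform, so inversion gives a model (1) with base law $P^0$. Give the target ranks the densities $\exp h_i^e$. By (2), the model generates all the observed laws. Its targets, their parents, their rank functions and their local ranks are those of the latent model.

Apply this conversion to the true latent model and to any competitor. Propositions 2(1) and 1(1) complete the proof. ∎
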